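\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, breaklinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\BBC{{\mathbb C}}
\newcommand\GL{\operatorname{GL}}
\newcommand\diag{\operatorname{diag}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{Primary 20F55, 52C35; Secondary 05B35}

\begin{document}

\title[Supersolvable reflection arrangements via linear algebra]
{Supersolvable reflection arrangements\\ via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Complex reflection groups, reflection arrangements,
supersolvable arrangements, modular flats, Dowling lattices}

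\begin{abstract}
Let $W$ be a finite complex reflection group with reflection arrangement
$\CA(W)$. Hoge and R\"ohrle determined when $\CA(W)$ is supersolvable, and
showed that for irreducible $W$ one modular element of rank $2$ suffices.
Their proof runs through the Shephard--Todd list and depends on the
classification of inductively free reflection arrangements.

In this note we derive both theorems by elementary linear algebra, using
neither classification. The translates of one modular element yield a basis in
which every root has at most two non-zero coordinates, and the group can be
read off in this basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite group generated by reflections of a complex vector space
$V$, let $\CA(W)$ be the set of its reflecting hyperplanes, and let
$L(\CA(W))$ be the lattice of their intersections. Following Stanley
\cite{stanley}, one calls $\CA(W)$ \emph{supersolvable} if some maximal chain
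of this lattice consists of modular elements, see Definition \ref{def:super}.

The classical examples are the arrangements of rank at most $2$, the braid
arrangements \cite{stanley}, and the arrangements of the monomial groups
$G(r,p,\ell)$ with $p \ne r$, whose lattices are Dowling lattices
\cite{dowling}. In the late 1990s, Barcelo and Ihrig \cite{BI98, BI99} showed
that real reflection groups give no further irreducible examples. In 2012, Hoge
and R\"ohrle settled the complex case \cite[Thm.\ 1.2]{HR:super}.

\begin{theorem}
\label{thm:super}
Let $W$ be a finite complex reflection group. Then $\CA(W)$ is supersolvable
precisely when each irreducible factor of $W$ of rank $\ell \ge 3$ is a Coxeter
group of type $A_\ell$ or $B_\ell$, or a group $G(r,p,\ell)$ with $r \ge 3$ and
$p \ne r$.
\end{theorem}

They also obtained the following criterion \cite[Thm.\ 1.3]{HR:super}.

\begin{theorem}
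\label{thm:rank2}
Let $W$ be an irreducible finite complex reflection group of rank $\ell \ge 2$.
Then $\CA(W)$ is supersolvable precisely when $L(\CA(W))$ has a modular element
of rank $2$.
\end{theorem}

The proofs in \cite{HR:super} eliminate the unwanted groups from the list of
Shephard and Todd \cite{ST}. Some are excluded because supersolvable
arrangements are inductively free \cite{JT} and the inductively free reflection
arrangements have been classified \cite{HR:indfree}. The others are handled
with the orbit tables of \cite{OT} and calculations with explicit defining
polynomials. Such a case analysis can be shortened by a numerical test on the
exponents, like the one for rank $3$ in \cite[\S 2.3]{AHR}, but the list and
the tables are still needed.

Our purpose is to give a short proof of both theorems which needs no list of
groups, no tables and no freeness. It has three steps, which we describe in
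terms of the subspaces spanned by roots.
\begin{itemize}
\item[(1)] If a subspace has a basis all of whose coordinate planes are
modular, then it is itself modular, and its roots lie in these planes.
Otherwise there would be infinitely many reflecting hyperplanes (Lemma
\ref{lem:frame}).
\item[(2)] Starting from one modular plane and intersecting translates, we
construct such bases in dimensions $3, 4, \ldots, \ell$ (Lemma \ref{lem:grow}).
\item[(3)] In such a basis of $V$, the reflections are visibly those of a
symmetric or a monomial group (Lemma \ref{lem:group}).
\end{itemize}

Bases as in (1) are familiar from the geometry of Dowling lattices. The idea of
recognizing these lattices by their many modular elements occurs in work of
Kahn and Kung \cite{KK} and of Bennett, Bogart and Bonin \cite{BBB}. In rank
$3$, Hanumanthu and Harbourne \cite[\S 3]{HH} determined all complex
arrangements with at least three modular elements of rank $2$, see also Abe and
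Dimca \cite{AD}. Their result contains (1) for arrangements of rank $3$.
Arrangements whose modular lines span the ambient space were recently studied
by Tosi \cite{tosi} in connection with periods. None of these results is used
below. What we add is the short argument for (1) in any rank and its
combination with the group action in (2) and (3). We know of no earlier proof
of either theorem that avoids the Shephard--Todd classification.

In \S \ref{sect:prelim} we fix notation and collect some standard facts. The
three steps are carried out in \S \ref{sect:proof}. Background material can be
found in \cite{LT} and \cite{OT}.

\section{Recollections and Preliminaries}
\label{sect:prelim}

\subsection{Hyperplane Arrangements}

Let $V$ be a finite-dimensional complex vector space with a Hermitian inner
product $(\cdot,\cdot)$, linear in the first argument. Angle brackets denote
linear spans. An \emph{arrangement} $\CA$ is a finite set of linear hyperplanes
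of $V$. Its lattice $L(\CA)$ consists of their intersections, ordered by
reverse inclusion and ranked by codimension.

We work throughout with orthogonal complements. A \emph{root} is a non-zero
vector orthogonal to a member of $\CA$. Thus non-zero multiples of roots are
roots, and there are only finitely many \emph{root lines}. A \emph{flat} is a
subspace spanned by roots. The map $X \mapsto X^\perp$ identifies $L(\CA)$ with
the set of flats, ordered by inclusion and ranked by dimension. The \emph{rank}
of $\CA$ is the dimension of the largest flat.

\subsection{Reflection Groups and Their Roots}

Let $W \subseteq \GL(V)$ be a finite reflection group. We choose the inner
product to be $W$-invariant and take $\CA = \CA(W)$, so that $W$ permutes the
roots and the flats. If $s \in W$ is a reflection with root $\alpha$, that is,
with fixed space $\alpha^\perp$, then for $v \in V$ we have
\begin{equation}
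\label{eq:refl}
sv = v + c\alpha, \quad \text{where } c \ne 0 \text{ if and only if }
(v,\alpha) \ne 0.
\end{equation}
Hence a subspace $U$ is $s$-stable if and only if it contains $\alpha$ or is
orthogonal to $\alpha$. Moreover,
\begin{equation}
\label{eq:meet}
U \cap sU = U \cap \alpha^\perp \quad \text{if } \alpha \notin U.
\end{equation}

The space $V$ is the orthogonal sum of the fixed space of $W$ and of
non-trivial irreducible submodules $V_1, \ldots, V_m$. Each root lies in some
$V_i$, so $W = W_1 \times \cdots \times W_m$, where $W_i$ is generated by the
reflections with roots in $V_i$. The groups $W_i \subseteq \GL(V_i)$ are the
\emph{irreducible factors} of $W$. As usual, reflection groups are considered
up to linear isomorphism of the underlying spaces.

We make the roots into a graph by joining those that are not orthogonal. A
non-zero flat is \emph{connected} if it is spanned by a connected set of roots.
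For a flat $U$, let $W(U)$ be the subgroup of $W$ generated by the reflections
with roots in $U$. It stabilizes $U$.

\begin{lemma}
\label{lem:graph}
{\rm (i)} If $U$ is a connected flat, then $W(U)$ acts irreducibly on $U$.

{\rm (ii)} If $W$ is irreducible, then for any two roots there is a root
orthogonal to neither.
\end{lemma}

\begin{proof}
(i). Let $R$ be a connected set of roots spanning $U$. A non-zero submodule of
$U$ fails to be orthogonal to some root in $R$, and so contains it. For the
same reason it contains the neighbors of this root in $R$, and eventually all
of $R$.

(ii). The span of a component of the graph is orthogonal to all other roots. It
is therefore $W$-stable, and so the graph is connected. If a shortest path
between two roots began with $\alpha_0, \alpha_1, \alpha_2, \alpha_3$, then
\eqref{eq:refl} would give a root $\alpha_1 + c\alpha_2$ with $c \ne 0$. This
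root is joined to both $\alpha_0$ and $\alpha_3$, which shortens the path. So
any two roots are at distance at most $2$.
\end{proof}

Let $\mu_r$ be the group of $r$-th roots of unity and let $p$ divide $r$. The
group $G(r,p,\ell)$ consists of the monomial matrices, with respect to a basis
$e_1, \ldots, e_\ell$, whose non-zero entries lie in $\mu_r$ and have their
product in $\mu_{r/p}$. For $p \ne r$, its root lines are spanned by
\begin{equation}
\label{eq:roots}
e_i \quad \text{and} \quad e_i - \zeta e_j
\qquad (i \ne j,\ \zeta \in \mu_r).
\end{equation}
The only such group with $r \le 2$ is $G(2,1,\ell)$, the Coxeter group of type
$B_\ell$. The Coxeter group of type $A_\ell$ is the group of permutations of a
basis $\varepsilon_0, \ldots, \varepsilon_\ell$ of $\BBC^{\ell+1}$, acting on
the span of the vectors $e_i = \varepsilon_i - \varepsilon_0$ for
$1 \le i \le \ell$. Its root lines are given by \eqref{eq:roots} with $r = 1$.

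\subsection{Supersolvable Arrangements}

An element $X$ of $L(\CA)$ is \emph{modular} if $L(\CA)$ contains $X+Y$
whenever it contains $Y$, cf.\ \cite[Cor.\ 2.26]{OT}. Passing to orthogonal
complements, we arrive at the following form of the definitions.

\begin{defn}
\label{def:super}
A flat $M$ is \emph{modular} if $M \cap F$ is a flat for every flat $F$. An
arrangement of rank $\ell$ is \emph{supersolvable} if it has modular flats
$M_0 \subset M_1 \subset \cdots \subset M_\ell$ with $\dim M_k = k$. A modular
flat of dimension $2$ is called a \emph{modular plane}.
\end{defn}

\begin{remark}
\label{rem:modular}
We use the following immediate consequences without further comment.
\begin{itemize}
\item[(i)] Intersections and $W$-translates of modular flats are modular.
\item[(ii)] If a flat meets a modular flat in a line, then this line is a root
line.
\item[(iii)] The zero flat, the root lines and the largest flat are modular. So
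every arrangement of rank at most $2$ is supersolvable.
\end{itemize}
\end{remark}

The reduction to irreducible groups is the same as in
\cite[Prop.\ 2.5]{HR:super}. We include the argument.

\begin{proposition}
\label{prop:product}
The arrangement $\CA(W)$ is supersolvable if and only if $\CA(W_i)$ is
supersolvable for each irreducible factor $W_i$.
\end{proposition}

\begin{proof}
The flats for $W$ are the sums $F_1 \oplus \cdots \oplus F_m$ of flats for the
$W_i$. Intersections are formed summand by summand, so a flat is modular if and
only if all its summands are. Given maximal chains of modular flats for the
factors, we get one for $W$ by enlarging one summand at a time. Conversely,
intersecting such a chain for $W$ with $V_i$ gives modular flats which rise
from $0$ to $V_i$ by at most one dimension at each step.
\end{proof}

\section{Proofs of Theorems \ref{thm:super} and \ref{thm:rank2}}
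\label{sect:proof}

In the lemmas of this section, $W$ is irreducible of rank
$\ell = \dim V \ge 3$. The first one is an instance of the known fact that
modular flats of connected matroids are connected, cf.\ \cite{brylawski}. Here
it has a direct proof.

\begin{lemma}
\label{lem:three}
A modular plane $P$ contains at least three root lines, and is connected.
\end{lemma}

\begin{proof}
Let $\beta, \gamma$ be roots spanning $P$. By Lemma \ref{lem:graph}(ii), there
is a reflection $s \in W$ whose root $\alpha$ is orthogonal to neither. If
$\alpha \notin P$, then $P \cap sP = P \cap \alpha^\perp$ is a root line
containing neither $\beta$ nor $\gamma$. If $\alpha \in P$, then one of
$\alpha$, $s\beta$, $s\gamma$ spans a third root line in $P$, by
\eqref{eq:refl}. Finally, three lines in a plane cannot be pairwise orthogonal,
so $P$ is spanned by two non-orthogonal roots.
\end{proof}

A \emph{frame} of a subspace $U$ of dimension $k \ge 3$ is a basis
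$e_1, \ldots, e_k$ of $U$ such that
\[
P_{ij} := \langle e_i, e_j \rangle
\]
is a modular plane for all $i \ne j$. Each $e_i$ is then a root, as it spans
the intersection of two of these planes. The \emph{support} of
$\sum c_i e_i$ is the set $\{ i \mid c_i \ne 0\}$. The next lemma is the heart
of the proof.

\begin{lemma}
\label{lem:frame}
If $U$ has a frame, then $U$ is a modular flat, and every root in $U$ lies in
one of the planes $P_{ij}$.
\end{lemma}

\begin{proof}
Let $F$ be a flat. Call $u \in F \cap U$ \emph{minimal} if it is non-zero and
no non-zero vector of $F \cap U$ has support properly contained in that of $u$.
By eliminating one coordinate at a time, we see that the minimal vectors span
$F \cap U$, and that each is determined up to a scalar by its support.

We claim that every minimal vector lies in some $P_{ij}$. This proves the
lemma: it shows that $F \cap U$ is the sum of the flats $F \cap P_{ij}$, and
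the second assertion is the case where $F$ is a root line in $U$.

Suppose that $u$ is minimal with support of size $m \ge 3$. After renumbering
and rescaling the frame, $u = e_1 + \cdots + e_m$. Put
\[
v = e_1 + e_2 + e_3, \qquad E = \langle e_1, e_2, e_3 \rangle, \qquad
F' = F + \langle e_4, \ldots, e_m \rangle .
\]
Then $F'$ is a flat. As $F \cap \langle e_1, \ldots, e_m \rangle = \BBC u$, we
have $F' \cap E = \BBC v$. So for any root $\beta \in E$, the flat
$F' + \BBC\beta$ meets $E$ in $\langle v, \beta \rangle$. It follows that
$\langle v, \beta \rangle$ meets each of the modular planes
$P_{13}, P_{23} \subset E$ in a flat. Taking $\beta = e_2$ and intersecting
with $P_{13}$, we find that $e_1 + e_3$ is a root.

Now let $n \ge 0$ and suppose that $\beta = e_1 - n e_2$ is a root, as it is
for $n = 0$. Then
\[
\gamma := v - \beta = (n+1) e_2 + e_3
\]
is a root, since it spans $\langle v, \beta \rangle \cap P_{23}$. In turn,
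\[
(e_1 + e_3) - \gamma = e_1 - (n+1) e_2
\]
is a root, since it spans $\langle e_1 + e_3, \gamma \rangle \cap P_{12}$. By
induction we obtain infinitely many root lines, a contradiction.
\end{proof}

The group action now supplies the frames.

\begin{lemma}
\label{lem:grow}
If there is a modular plane, then $V$ has a frame.
\end{lemma}

\begin{proof}
Let $U$ be a connected modular flat with $2 \le \dim U < \ell$. By Lemma
\ref{lem:three}, we may begin with the given plane. As $U$ is not $W$-stable,
some root $\alpha$ is neither in $U$ nor orthogonal to $U$. So
$U' = U + \BBC\alpha$ is a connected flat of dimension $k = \dim U + 1 \ge 3$.

The translates $wU$ for $w \in W(U')$ are modular flats and are hyperplanes of
$U'$. Their intersection is a proper $W(U')$-submodule of $U'$, so it is zero
by Lemma \ref{lem:graph}(i). Hence $k$ of these translates are the coordinate
hyperplanes of a basis of $U'$. Since $k \ge 3$, each coordinate plane is an
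intersection of one or more coordinate hyperplanes, and is therefore modular.
Thus $U'$ has a frame.

By Lemma \ref{lem:frame}, $U'$ is modular. We may therefore repeat the
argument with $U'$ in place of $U$ until we reach $V$.
\end{proof}

\begin{lemma}
\label{lem:group}
If $V$ has a frame, then $W$ is of type $A_\ell$ or is a group $G(r,p,\ell)$
with $p \ne r$.
\end{lemma}

\begin{proof}
Let $e_1, \ldots, e_\ell$ be a frame. By Lemma \ref{lem:frame}, the support of
a root has at most two elements. By Lemma \ref{lem:three}, every pair
$\{i,j\}$ is the support of some root.

Let $s \in W$ be a reflection whose root $\alpha$ has support $\{i,j\}$, where
$i \ne j$, and let $k \notin \{i,j\}$. A reflection with root $e_k$ sends
$\alpha$ to a root $\alpha + c e_k$. This forces $c = 0$, so
$(\alpha, e_k) = 0$ and $s e_k = e_k$. Next, $s$ sends a root $e_i + b e_k$
with $b \ne 0$ to the root $s e_i + b e_k$. As $s e_i \in P_{ij}$, it follows
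that $s e_i$ is a multiple of $e_i$ or of $e_j$. The same holds for $s e_j$, so
$s$ is monomial. It is not diagonal, because the root of a diagonal reflection
has support of size $1$. Since the image of $s - 1$ is the line $\BBC\alpha$,
there is a $\zeta \in \BBC^\times$ with
\begin{equation}
\label{eq:swap}
s e_i = \zeta e_j, \qquad s e_j = \zeta^{-1} e_i, \qquad
\BBC\alpha = \BBC(e_i - \zeta e_j).
\end{equation}

For each $j > 1$, choose such a reflection for the pair $\{1,j\}$ and rescale
$e_j$ so that it interchanges $e_1$ and $e_j$. Then $W$ contains the group
$S_\ell$ of permutation matrices. In particular, $a := (e_i,e_j)$ is the same
for all $i \ne j$. It remains to consider the reflections with roots $e_i$.

(i). Suppose that $a = 0$. Then these reflections are diagonal. The matrices in
$W$ of the forms
\[
\diag(\zeta, \zeta^{-1}, 1, \ldots, 1) \quad \text{and} \quad
\diag(\eta, 1, \ldots, 1)
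\]
make up two finite groups. So $\zeta$ ranges over some $\mu_r$. As
$S_\ell \subseteq W$, each $\eta$ also occurs as a $\zeta$, so $\eta$ ranges
over a subgroup $\mu_{r/p}$. Here $p \ne r$, since $e_1$ is a root. These
matrices and $S_\ell$ generate the subgroup $G(r,p,\ell)$ of $W$. It contains
the diagonal reflections of $W$ and those of the form \eqref{eq:swap}, so it is
all of $W$.

(ii). Suppose that $a \ne 0$. In \eqref{eq:swap} we have
$0 = (e_i - \zeta e_j, e_k) = (1 - \zeta) a$, so $\zeta = 1$. Thus these
reflections lie in $S_\ell$, and the root lines are spanned by the $e_i$ and
the $e_i - e_j$. Let $t \in W$ be a reflection with root $e_i$, and let
$j \ne i$. By \eqref{eq:refl}, $t$ moves $e_j$ and permutes the roots in
$e_j + \BBC e_i$. These are $e_j$ and $e_j - e_i$, so $t$ interchanges them.
Therefore
\[
t e_j = e_j - e_i \quad (j \ne i), \qquad t e_i = -e_i.
\]
If we identify each $e_j$ with $\varepsilon_j - \varepsilon_0$, then $t$ is the
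transposition of $\varepsilon_0$ and $\varepsilon_i$. So $W$ is of type
$A_\ell$.
\end{proof}

For the converse we use the usual chain of coordinate subspaces, as in
\cite{dowling} and \cite{HR:super}.

\begin{lemma}
\label{lem:converse}
If $W$ is of type $A_\ell$ or is a group $G(r,p,\ell)$ with $p \ne r$, then
$\CA(W)$ is supersolvable.
\end{lemma}

\begin{proof}
The root lines are given by \eqref{eq:roots}. Put
$M_k = \langle e_1, \ldots, e_k \rangle$ and let $F$ be a flat. We show by
descending induction that $F \cap M_k$ is a flat, the case $k = \ell$ being
trivial. If $F \cap M_k$ is a flat, then it is spanned by some roots in
$M_{k-1}$ and some roots $e_k - u_1, \ldots, e_k - u_n$, where each $u_i$ is
$0$ or $\zeta e_j$ with $\zeta \in \mu_r$ and $j < k$. Then $F \cap M_{k-1}$ is
spanned by the former roots and the differences $u_i - u_1$, each of which is
zero or a root. So all the $M_k$ are modular.
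\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:super} and \ref{thm:rank2}]
By Proposition \ref{prop:product}, it suffices to treat irreducible $W$, and by
Remark \ref{rem:modular}(iii) we may assume that $\ell \ge 3$. If $\CA(W)$ is
supersolvable, then there is a modular plane. If there is a modular plane, then
$W$ is of type $A_\ell$ or is a group $G(r,p,\ell)$ with $p \ne r$, by Lemmas
\ref{lem:grow} and \ref{lem:group}. For these groups $\CA(W)$ is supersolvable,
by Lemma \ref{lem:converse}. So the three conditions are equivalent. As the
case $r = 2$ is type $B_\ell$, both theorems follow.
\end{proof}

\begin{remark}
For $\ell \ge 3$, the rank $2$ in Theorem \ref{thm:rank2} may be replaced by
any $k$ with $2 \le k \le \ell - 1$. Indeed, a modular flat $M$ of dimension
$k$ is moved by some reflection $s \in W$, and by \eqref{eq:meet} the modular
flat $M \cap sM$ has dimension $k - 1$. So we can descend to a modular plane.
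For $k = \ell - 1$ this recovers \cite[Thm.\ 1.5]{AHR} in the case of the
unrestricted arrangement $\CA(W)$. For real groups, see \cite{BI98}.
\end{remark}

\end{document}
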